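\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Complete sets and pairs of geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every large integer is a sum of distinct numbers of the form $\lfloor 2^n\alpha\rfloor$ or $\lfloor 2^n\beta\rfloor$, provided that $\alpha/\beta$ is not a power of $2$ and $\alpha,\beta$ are not both dyadic rationals. This is a 1989 conjecture of Hegyv\'ari, and it contains a 1971 question of Graham. We also give a necessary and sufficient condition for strong completeness when $2$ is replaced by any algebraic number in $(1,2)$.
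\end{abstract}

\maketitle

\section{Introduction}
Let $A\subseteq\mathbb{N}$, and let $\FS(A)$ be the set of sums of finite subsets of $A$, including the empty sum. The set $A$ is \emph{complete} if $\FS(A)$ contains every large integer. It is \emph{strongly complete} if it remains complete when any finite subset is deleted. For $\alpha,\beta>0$ and $\gamma>1$ put
$$A_{\gamma}(\alpha,\beta):=\{\lfloor\alpha\gamma^n\rfloor,\lfloor\beta\gamma^n\rfloor:n\geq0\}\setminus\{0\}.$$
Graham \cite{Gra71} asked whether $A_2(\alpha,\beta)$ is complete whenever $\alpha/\beta$ is irrational. This question, together with the question of what happens for $\gamma\in(1,2)$, forms Problem 354 in \cite{Bloom}; see also \cite[p.~58]{EG}. Hegyv\'ari \cite{Heg} conjectured more: $A_2(\alpha,\beta)$ should be complete whenever $\alpha/\beta\notin2^{\Z}$ and at least one of $\alpha,\beta$ is not a dyadic rational.

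These problems lie beyond the general criteria of Cassels \cite{Cas}, Bergelson and Simmons \cite{BS}, and Fan \cite{Fan}. The last of these requires at least three terms for each doubling of scale, and we have only two.

Our approach comes from expansions in non-integer bases. To construct expansions with exceptional digit frequencies, Baker \cite{Bak} confines an orbit to a compact interval, and shows that from any point of this interval a desired behaviour of the digits can be reached with a bounded number of maps. We use the same device to prescribe digits at regular positions in an approximate representation of an integer. This controls the length of carries, which allows us to make the representation exact.

\subsection{Statement of results}
Write $\|x\|$ for the distance from $x$ to $\Z$ and $\{x\}$ for the fractional part of $x$. Every strongly complete set satisfies
\begin{equation}\label{erdos}
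\sum_{a\in A}\|\theta a\|=\infty\quad\text{for all }\theta\in\mathbb{R}\setminus\Z.
\end{equation}
Indeed, if the series converges, then all subset sums $N$ of some tail of $A$ satisfy $\|\theta N\|<\|\theta\|/2$, so no two of them are consecutive. The closest earlier results are the following.

\begin{theorem}[\cite{Heg,Fan}]\label{known}
\mbox{}
\begin{enumerate}
\item If exactly one of $\alpha,\beta$ is a dyadic rational, then $A_2(\alpha,\beta)$ is complete.
\item The analogue of Hegyv\'ari's conjecture for three progressions is true.
\item If $A$ satisfies \eqref{erdos} and has at least five elements in $(2^k,2^{k+1}]$ for all large $k$, or at least three in $(x,2x]$ for all large $x$, then $A$ is strongly complete.
\end{enumerate}
\end{theorem}

Our main result allows any bounded perturbation of the two progressions.

\begin{theorem}\label{main}
Let $\alpha,\beta>0$ with $\alpha/\beta\notin2^{\Z}$. Let $(a_n)$ and $(b_n)$ be integer sequences such that $a_n-\alpha2^n$ and $b_n-\beta2^n$ are bounded, and let $A$ be the set of their positive terms. Then $A$ is strongly complete if and only if no prime divides all but finitely many of its elements.
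\end{theorem}

If $\alpha$ is not a dyadic rational, then $\lfloor2^{n+1}\alpha\rfloor-2\lfloor2^n\alpha\rfloor=1$ for infinitely many $n$. Hegyv\'ari's conjecture follows.

\begin{corollary}\label{heg}
If $\alpha/\beta\notin2^{\Z}$ and $\alpha,\beta$ are not both dyadic rationals, then $A_2(\alpha,\beta)$ is strongly complete.
\end{corollary}

Both Graham's question and Hegyv\'ari's conjecture are presented as open in \cite{Fan}. We recall informal announcements from 2026 of solutions for $A_2(\alpha,\beta)$ with $\alpha/\beta$ irrational. We have not been able to consult these, we do not use them, and we claim no priority for that special case.

The next theorem answers the question about other bases for every algebraic $\gamma$.

\begin{theorem}\label{algebraic}
Let $\gamma\in(1,2]$ be algebraic and let $\alpha,\beta>0$ with $\alpha/\beta\notin\gamma^{\Z}$. Then $A_\gamma(\alpha,\beta)$ is strongly complete if and only if
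\begin{enumerate}
\item no prime divides all but finitely many of its elements, and
\item $\sum_n(\{\alpha\gamma^n\}+\{\beta\gamma^n\})=\infty$.
\end{enumerate}
\end{theorem}

By Pisot's theorem (see \cite{Sal}), condition (2) is automatic unless $\gamma$ is a Pisot number. Condition (1) can fail even for irrational $\alpha/\beta$. Dubickas found an algebraic $\gamma_0=1.2527\ldots$ and a $t>0$ for which all $\lfloor t\gamma_0^n\rfloor$ are even (see \cite[\S1]{Fan}), and one can take $(\alpha,\beta,\gamma)=(t,t\gamma_0,\gamma_0^2)$. Our method does not cover transcendental $\gamma$.

One might hope to deduce Corollary \ref{heg} by improving Theorem \ref{known}(3). Let $M_2^*$ be the least integer that can replace five in that statement. Fan observed that $M_2^*=2$ would imply Hegyv\'ari's conjecture. We show that $M_2^*$ is larger than this.

\begin{theorem}\label{three}
There is a set which satisfies \eqref{erdos}, has three elements in $(2^k,2^{k+1}]$ for all large $k$, and is not complete. Hence $M_2^*\in\{4,5\}$.
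\end{theorem}

Section 2 contains elementary facts on subset sums and the dynamical lemma. Theorems \ref{main}, \ref{algebraic} and \ref{three} are proved in Sections 3, 4 and 5. Section 6 gives two applications to a single progression.

\section{Preliminaries}
The first two lemmas are standard; compare \cite{Gra64}.

\begin{lemma}\label{gaps}
Let $t_1<t_2<\cdots$ be positive integers with $t_{i+1}\leq2t_i$ for all $i$. For each $k$, consecutive elements of $\FS(\{t_1,\ldots,t_k\})$ differ by at most $t_1$.
\end{lemma}
\begin{proof}
Let $S_k=t_1+\cdots+t_k$. Induction gives $t_{k+1}\leq t_1+S_k$. The subset sums of the first $k$ terms run from $0$ to $S_k$. Adjoining $t_{k+1}$ adds a translate of them which starts at $t_{k+1}$. A second induction gives the result.
\end{proof}

\begin{lemma}\label{residues}
Suppose no prime divides all but finitely many elements of $A$. For each $m\in\mathbb{N}$ there is a finite $W\subseteq A$ such that $\FS(W)$ meets every residue class modulo $m$.
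\end{lemma}
\begin{proof}
The classes containing infinitely many elements of $A$ lie in no proper subgroup of $\Z/m\Z$. Take $m$ elements of $A$ from each of them.
\end{proof}

From now until the end of Section 3, $(a_n)$ and $(b_n)$ are as in Theorem \ref{main}. After discarding finitely many terms and shifting indices, we may assume that
$$\alpha<\beta<2\alpha$$
and that all terms are positive and distinct. Put $\sigma=\alpha+\beta$. For $\epsilon,\epsilon'\in\{0,1\}$ let $T_{\epsilon,\epsilon'}(y)=2y-\epsilon\alpha-\epsilon'\beta$, and define
$$D:=\Big[\frac\beta4,\sigma-\frac\beta4\Big],\qquad D_0:=\Big[\frac\alpha2,\frac\alpha2+\beta\Big].$$
The interval $D_0$ lies in the interior of $D$, and both are symmetric about $\sigma/2$. Here $D$ plays the role of the state space in \cite{Bak}.

\begin{lemma}\label{maps}
Let $y\in D$. One of the four maps sends $y$ into $D_0$. Moreover, if a value is prescribed for one of $\epsilon,\epsilon'$, then some composition of three maps, the last of which has the prescribed value, sends $y$ into $D_0$.
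\end{lemma}
\begin{proof}
The gaps between $0,\alpha,\beta,\sigma$ are at most $\alpha$. So whenever $2y\in[c,c+\alpha+\sigma]$, some map sends $y$ into $[c,c+\alpha]$. Taking $c=\beta/2$ sends any $y\in D$ to a point $y_1\in[\beta/2,\beta/2+\alpha]\subseteq D_0$.

Suppose the prescribed value is $0$. Taking $c=\beta/4$ sends $y_1$ to a point $y_2$ with
$$2y_2\in\Big[\frac\beta2,\frac\beta2+2\alpha\Big]\subseteq\Big[\frac\alpha2,\frac\alpha2+2\beta\Big].$$
The first interval shows that $T_{0,0}$ or $T_{1,0}$ sends $y_2$ into $D_0$. The second shows that $T_{0,0}$ or $T_{0,1}$ does so. The prescribed value $1$ follows by symmetry, because $y\mapsto\sigma-y$ conjugates $T_{\epsilon,\epsilon'}$ to $T_{1-\epsilon,1-\epsilon'}$.
\end{proof}

Write $A[j,J)=\{a_n,b_n:j\leq n<J\}$.

\begin{lemma}\label{steer}
The following hold for all large $n$.
\begin{enumerate}
\item If $x\in2^{n+1}D$, then $x-s\in2^nD$ for some $s\in\FS(A[n,n+1))$.
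\item If $x\in2^{n+3}D$, then $x-s\in2^nD$, where $s$ is the sum of a subset of $A[n,n+3)$. For either one of $a_n,b_n$, we may prescribe whether it belongs to this subset.
\end{enumerate}
\end{lemma}
\begin{proof}
If the terms were exactly $\alpha2^n$ and $\beta2^n$, then Lemma \ref{maps} would give $x-s\in2^nD_0$. The perturbation changes $s$ by a bounded amount.
\end{proof}

\section{Proof of Theorem \ref{main}}
The main step is to find, from any starting point in the state space, two admissible subset sums whose difference is bounded and non-zero.

\begin{proposition}\label{switch}
Suppose that $A$ has infinitely many odd elements. There is $H\in\mathbb{N}$ such that for every large $j$ there is $J=J(j)>j$ with the following property. For every integer $x\in2^JD$ there are $s,s'\in\FS(A[j,J))$ with
$$x-s\in2^jD\quad\text{and}\quad1\leq s'-s\leq H.$$
\end{proposition}

We first sketch the argument. Lemma \ref{steer} provides so many admissible subsets that two of them have the same sum. We read each subset as a pair of binary counters, and advance the two pairs in parallel. The sums stay equal until a carry reaches an index at which one of the sequences fails to double. The prescribed digits stop this carry soon afterwards, so the sums separate by a bounded amount. The effects of the two sequences cannot always cancel, because $\alpha/\beta\notin2^{\Z}$.

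\begin{proof}
Implied constants depend only on the two sequences. The notation $o(\cdot)$ refers to $j\to\infty$ and is uniform in all other choices. For $i\geq1$ put
$$e_i=a_{j+i}-2a_{j+i-1},\qquad e_i'=b_{j+i}-2b_{j+i-1}.$$
These integers are $O(1)$. Since $A$ has infinitely many odd elements, there is $h_0\geq48j$ with $e_{h_0}\neq0$ or $e'_{h_0}\neq0$. Choose $J$ so that $J-j$ is a multiple of $12$ and $J-j\geq h_0+20$.

For $0\leq u,v<2^{J-j}$, with binary digits $u_i,v_i$, define
$$\phi(u)=\sum_iu_ia_{j+i},\qquad\psi(v)=\sum_iv_ib_{j+i},\qquad F(u,v)=x-\phi(u)-\Big(\sum_{j\leq n<J}b_n-\psi(v)\Big).$$
Thus $u$ records the terms $a_n$ that are used, $v$ records the terms $b_n$ that are not used, and $x-F(u,v)\in\FS(A[j,J))$. It is enough to find two values of $F$ in $2^jD$ whose difference is non-zero and $O(1)$.

\medskip
\noindent\textbf{Step 1. A coincidence.}
Let $\omega\in\{0,1\}^{4j}$, indexed from $0$, and put $\omega_k=0$ for $k\geq4j$. Apply Lemma \ref{steer}(2) repeatedly, from level $J$ down to level $j$. This gives $(u,v)$ with $F(u,v)\in2^jD$ and
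\begin{equation}\label{digits}
u_{12k}=v_{12k+3}=0,\qquad u_{12k+6}=v_{12k+9}=\omega_k\qquad\text{for }0\leq k<(J-j)/12.
\end{equation}
There are $2^{4j}$ choices of $\omega$, while the triple $(F(u,v),u\bmod2^j,v\bmod2^j)$ takes $O(2^{3j})$ values. So two different choices give pairs $(u,v)$ and $(u',v')$ with the same triple. Fix these pairs. Let $\nu$ denote the $2$-adic valuation, and put $r=\nu(u'-u)$ and $r'=\nu(v'-v)$. Then
$$F(u,v)=F(u',v')\in2^jD\quad\text{and}\quad j\leq r,r'<48j.$$
Let $h$ be the least $i>r$ with $e_i\neq0$, and let $h'$ be the least $i>r'$ with $e_i'\neq0$. We allow the value $\infty$. Put $m=\min\{h,h'\}$ and $L=2^{m+8}$. Note that $j<m\leq h_0$.

\medskip
\noindent\textbf{Step 2. Carries.}
By \eqref{digits}, each of $u,u',v,v'$ has a zero digit at a position in $[m+8,m+19]$. Hence, for $1\leq t\leq L$, the numbers $u+t,u'+t,v+t,v'+t$ are less than $2^{J-j}$ and have valuation at most $m+19$. Binary addition gives
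\begin{equation}\label{carry}
\phi(w)-\phi(w-1)=a_{j+\nu(w)}-\sum_{0\leq i<\nu(w)}a_{j+i}=a_j+\sum_{i=1}^{\nu(w)}e_i,
\end{equation}
and similarly for $\psi$. Since $e_i=0$ for $r<i<h$, at most $r+20$ of $e_1,\ldots,e_{m+19}$ are non-zero. The same holds for the $e_i'$, with $r'$ in place of $r$. Therefore, for $1\leq t\leq L$,
\begin{equation}\label{steps}
\begin{aligned}
\phi(u+t)-\phi(u+t-1)&=\alpha2^j+O(j),\\
\psi(v+t)-\psi(v+t-1)&=\beta2^j+O(j).
\end{aligned}
\end{equation}
For $0\leq t,\tau\leq L$ define
\begin{align*}
\Phi(t)&=\phi(u'+t)-\phi(u')-\phi(u+t)+\phi(u),\\
\Psi(\tau)&=\psi(v'+\tau)-\psi(v')-\psi(v+\tau)+\psi(v).
\end{align*}
Then
\begin{equation}\label{difference}
F(u'+t,v'+\tau)-F(u+t,v+\tau)=\Psi(\tau)-\Phi(t).
\end{equation}

Say that $\Phi$ \emph{jumps} at $t$ if $\Phi(t)\neq\Phi(t-1)$. Either the valuations of $u+t$ and $u'+t$ are equal, or the smaller of them is $r$. So \eqref{carry} has the following consequences.
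\begin{enumerate}
\item[(a)] $\Phi$ can jump at $t$ only if $2^h$ divides $u+t$ or $u'+t$. Thus the jumps lie in two residue classes modulo $2^h$, and there are none if $h=\infty$.
\item[(b)] $\Phi$ does jump, by $-e_h$, whenever $\nu(u+t)=h$. These $t$ form a residue class modulo $2^{h+1}$.
\item[(c)] Each jump has size at most $\sum_{h\leq i\leq m+19}|e_i|=O(1)$.
\end{enumerate}
The same statements hold for $\Psi$, with $h'$ in place of $h$. By (a), each function has $O(1)$ jumps. By (c), both $\Phi$ and $\Psi$ are therefore $O(1)$ on $[0,L]$.

\medskip
\noindent\textbf{Step 3. Matching the counters.}
Let $2^m\leq t\leq2^{m+6}$. By \eqref{steps}, $F(u+t,v+\tau)$ is negative at $\tau=0$, exceeds $\sigma2^j$ at $\tau=L$, and increases in steps of $\beta2^j+O(j)$. As $D_0$ has length $\beta$, we can choose $\tau(t)\in[0,L]$ for which this value is within $O(j)$ of $2^jD_0$. In the same way, for each $\tau\in[2^m,2^{m+6}]$ we can choose $t(\tau)\in[0,L]$ for which it is within $O(j)$ of $2^jD_0$. Call the pairs $(t,\tau(t))$ and $(t(\tau),\tau)$ \emph{matched}. By \eqref{steps}, each matched pair satisfies
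\begin{equation}\label{matched}
\beta\tau-\alpha t=O(1+j2^{m-j})=o(2^m).
\end{equation}
At a matched pair, both values of $F$ in \eqref{difference} lie in $2^jD$ when $j$ is large, and their difference is $O(1)$. So the proposition holds unless
\begin{equation}\label{cancel}
\Phi(t)=\Psi(\tau)\quad\text{for every matched pair }(t,\tau).
\end{equation}

\medskip
\noindent\textbf{Step 4. Excluding cancellation.}
Assume \eqref{cancel}. If $\Phi$ jumps at $t\in(2^m,2^{m+6}]$, then $\Psi(\tau(t-1))\neq\Psi(\tau(t))$. By \eqref{matched}, $\Psi$ then jumps at some $\tau$ with $\beta\tau=\alpha t+o(2^m)$. The corresponding statement holds for jumps of $\Psi$. What follows uses only $1/2<\beta/\alpha<2$ and $\alpha\neq\beta$, so by symmetry we may assume that $m=h$.

By (b), $\Phi$ jumps at three points of $(2^{h+1},2^{h+3}]$ which are spaced $2^{h+1}$ apart. In particular $h'$ is finite. By (a), two of the three corresponding jumps of $\Psi$ are congruent modulo $2^{h'}$. So $\alpha2^{h+1}$ or $\alpha2^{h+2}$ is within $o(2^m)$ of a multiple of $\beta2^{h'}$. Writing $\rho=2^{h'-h}\beta/\alpha$, in either case we obtain
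$$4=k_1\rho+o(1)\quad\text{for some integer }k_1\geq1.$$
This forces $h'\leq h+3$. Hence the interval $(2^{h'+1},2^{h'+3}]$ lies in $(2^m,2^{m+6}]$. The same argument, applied to three jumps of $\Psi$ in this interval, gives
$$4\rho=k_2+o(1)\quad\text{for some integer }k_2\geq1.$$
Now $\rho$ belongs to the fixed finite set $\{2^i\beta/\alpha:0\leq i\leq3\}$. So for large $j$ both error terms vanish. Then $k_1k_2=16$, and $\rho=k_2/4$ is a power of $2$. This contradicts $\alpha/\beta\notin2^{\Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition on primes is clearly necessary. Assume that it holds. It is inherited by tails of the two sequences, so it suffices to prove that $A$ is complete.

Let $H$ be given by Proposition \ref{switch}. Let $W$ be given by Lemma \ref{residues} for the modulus $H!$. Choose $j_0$ so large that Lemma \ref{steer} and Proposition \ref{switch} apply at all levels from $j_0$ onwards, that $W\subseteq A[0,j_0)$, and that $2^{j_0}\beta/4$ exceeds the sum of $W$. Put $R=H\lceil\sigma2^{j_0}\rceil$, and let $j_i=J(j_{i-1})$ for $1\leq i\leq R$.

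The ratio of the endpoints of $D$ exceeds $2$, so every large integer $N$ lies in $2^nD$ for some $n\geq j_R$. Use Lemma \ref{steer}(1) to descend to level $j_R$, and then use Proposition \ref{switch} $R$ times. We obtain
$$N=s+s_1+\cdots+s_R+x,$$
where $s\in\FS(A[j_R,n))$, $s_i\in\FS(A[j_{i-1},j_i))$ and $x\in2^{j_0}D$. Each $s_i$ comes with an alternative $s_i'\in\FS(A[j_{i-1},j_i))$ such that $1\leq s_i'-s_i\leq H$.

Some value $\delta\leq H$ equals $s_i'-s_i$ for at least $\sigma2^{j_0}$ indices $i$. Choose $w\in\FS(W)$ with $w\equiv x\pmod\delta$. Then $x=w+k\delta$ with $0\leq k\leq\sigma2^{j_0}$. Replacing $s_i$ by $s_i'$ for $k$ of those indices, and $x$ by $w$, expresses $N$ as a sum of distinct elements of $A$.
\end{proof}

\section{Proof of Theorem \ref{algebraic}}
Let $\mathcal{P}$ be the set of polynomials with coefficients in $\{-1,0,1\}$. We need two results of Feng. The first is \cite[Theorem 1.1]{Feng}. The second is the proposition in \cite[\S3.2]{Feng}, written in terms of polynomials.

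\begin{theorem}[Feng]\label{feng}
Let $\gamma\in(1,2)$.
\begin{enumerate}
\item If $\gamma$ is not a Pisot number, then $\{P(\gamma):P\in\mathcal{P}\}$ is dense in $\mathbb{R}$.
\item If $\gamma$ is a Pisot number, there is $k\in\mathbb{N}$ with the following property. For every $Q\in\mathcal{P}$ with $|Q(\gamma)|<1/(\gamma-1)$, there is $R\in\mathcal{P}$ of degree less than $k$ such that $\gamma^kQ(\gamma)+R(\gamma)=0$.
\end{enumerate}
\end{theorem}

For the next three statements, fix $\gamma\in(1,2)$ and positive integers $t_1<t_2<\cdots$ with $t_{n+1}\leq2t_n$ and $t_{n+1}/t_n\to\gamma$. Put
$$X=\FS(\{t_i:i\geq1\}),\qquad X_n=\FS(\{t_i:i\leq n\}),\qquad Y_n=\FS(\{t_i:i>n\}),$$
and $S_n=t_1+\cdots+t_n$. Then $X=X_n+Y_n$ and $S_n/t_{n+1}\to1/(\gamma-1)$. When counting, we identify an interval with the integers that it contains.

\begin{lemma}\label{density}
The set $X$ has a natural density $d>0$. For each $\varepsilon>0$ there is $\ell$ such that $|X_n\cap I|\geq(d-\varepsilon)|I|-\ell$ for all $n$ and all intervals $I\subseteq[0,S_n]$.
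\end{lemma}
\begin{proof}
Let $d$ be the upper density of $X$, and let
$$d_*=\lim_{\ell\to\infty}\inf\big\{|X_n\cap I|/|I|:n\geq1,\ I\subseteq[0,S_n],\ |I|\geq\ell\big\}.$$
Lemma \ref{gaps} gives $d_*\geq1/t_1$, and $d_*$ is at most the lower density of $X$. It therefore suffices to prove that $d_*\geq d$.

Given $\varepsilon>0$, choose $\ell$ such that $|X_n\cap I|\geq(d_*-\varepsilon)|I|-\ell$ for all $n$ and $I\subseteq[0,S_n]$. Choose $N>\max\{t_1,\ell/\varepsilon\}$ with $|X\cap[0,N)|\geq(d-\varepsilon)N$. Let $k$ satisfy $t_k<N\leq t_{k+1}$. Then $X\cap[0,N)\subseteq X_k$ and $t_{k+1}\leq2N$.

By Lemma \ref{gaps}, each interval of length $3N$ in $[0,S_n-S_k]$ contains an interval $[p,p+N)$ with $p\in\FS(\{t_{k+1},\ldots,t_n\})$. Counting this piece and the two remaining pieces separately, we find at least
$$(d-\varepsilon)N+(d_*-\varepsilon)2N-2\ell\geq(d+2d_*-5\varepsilon)N$$
elements of $X_n$. Any $I\subseteq[0,S_n]$ splits into such intervals and a remainder of length at most $S_k+3N$. Hence $3d_*\geq d+2d_*-5\varepsilon$. Now let $\varepsilon\to0$.
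\end{proof}

For $\delta\in\Z$, let $\Delta(\delta)$ be the upper density of the symmetric difference of $X$ and $X+\delta$. The function $\Delta$ is even and subadditive. The next lemma is a density version of the maximality argument in \cite{Feng}: overlapping copies of a densest pattern must agree.

\begin{lemma}\label{period}
Let $c=\frac1{\gamma-1}-1$. If $P(x)=\sum_iP_ix^i\in\mathcal{P}$ and $|P(\gamma)|<c$, then $\Delta(\sum_iP_it_{n+1+i})\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Write $\delta=|\sum_iP_it_{n+1+i}|=p-p'$, where $p,p'\in Y_n$ are $O(t_n)$. Since $\delta/t_{n+1}\to|P(\gamma)|<c$, we have $\delta+t_{n+1}\leq S_n$ for large $n$.

By Lemma \ref{density}, the interval $[p,p+t_{n+1})$ contains $dt_{n+1}+o(t_n)$ elements of $X$. It also contains at least $dt_{n+1}-o(t_n)$ elements of each of the subsets $p+X_n$ and $p'+X_n$ of $X$. These two subsets therefore agree there, apart from $o(t_n)$ elements. So $y+\delta\in X_n$ for all but $o(t_n)$ of the $y\in X_n\cap[0,t_{n+1})$.

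Applying Lemma \ref{density} again, we see that $[q,q+L)$ contains at least $dL-o(t_n)$ elements of $X\cap(X-\delta)$, uniformly for $q\in Y_n$ and $L\leq t_{n+1}$. Let $q_0=0$, and let $q_{i+1}$ be the largest element of $Y_n$ not exceeding $q_i+t_{n+1}$. Lemma \ref{gaps} gives $q_{i+1}>q_i$, and hence $q_{i+2}>q_i+t_{n+1}$. Summing over the intervals $[q_i,q_{i+1})$ shows that $X\cap(X-\delta)$ has lower density at least $d-o(1)$.
\end{proof}

\begin{proposition}\label{rigid}
If $\gamma$ is not a Pisot number, then $\Delta(t_n)\to0$.
\end{proposition}
\begin{proof}
We use shifts with disjoint supports, a device that goes back to Drobot \cite{Dro}. By Theorem \ref{feng}(1), there are elements of $\mathcal{P}$ with arbitrarily small positive values at $\gamma$. Multiplying them by suitable powers of $x$, we find $Q_1,Q_2,\ldots\in\mathcal{P}$ with pairwise disjoint supports, no constant terms, and
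$$\frac c{2\gamma}<Q_i(\gamma)\leq\frac c2.$$
For some $r\geq0$, the polynomial $Q_0=1-Q_1-\cdots-Q_r\in\mathcal{P}$ satisfies $|Q_0(\gamma)|\leq c/2$. Lemma \ref{period} applies to each of $Q_0,\ldots,Q_r$, and their sum is $1$. The result follows from the subadditivity of $\Delta$.
\end{proof}

For Pisot numbers we use an exact relation instead.

\begin{lemma}\label{pisot}
If $\gamma\in(1,2)$ is a Pisot number, there is $P\in\mathcal{P}$ with $P(\gamma)=0$ and $P(1)\neq0$.
\end{lemma}
\begin{proof}
Let $(d_i)$ be the greedy expansion of $1$ in base $\gamma$, and put $Q_n(x)=x^n-\sum_{i\leq n}d_ix^{n-i}$. Then $Q_n\in\mathcal{P}$ and $Q_n(\gamma)\in[0,1)$. If the expansion is finite, it has at least two non-zero digits, and we take $P=Q_n$ for large $n$. Otherwise $Q_n(1)\to-\infty$. Theorem \ref{feng}(2) gives $P_n=x^kQ_n+R_n\in\mathcal{P}$ with $P_n(\gamma)=0$ and $|R_n(1)|\leq k$. We take $P=P_n$ for large $n$.
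\end{proof}

\begin{proposition}\label{progressions}
Let $\gamma\in(1,2)$ be algebraic, let $a_n=\lfloor\alpha\gamma^n\rfloor$, and suppose that $\sum_n\{\alpha\gamma^n\}=\infty$. There is $\delta\in\mathbb{N}$ such that, for every large $n_0$, the set $X=\FS(\{a_n:n\geq n_0\})$ contains arbitrarily long arithmetic progressions with difference $\delta$. If $\gamma$ is not a Pisot number, then moreover $\Delta(\delta)=0$.
\end{proposition}
\begin{proof}
If $\gamma$ is a Pisot number, let $P$ be given by Lemma \ref{pisot}. Otherwise let $P\in\Z[x]$ be the minimal polynomial of $\gamma$. In both cases $P(\gamma)=0$ and $P(1)\neq0$. The integers
$$r_n=\sum_iP_ia_{n+i}=-\sum_iP_i\{\alpha\gamma^{n+i}\}$$
are bounded. Their partial sums $\sum_{n\leq N}r_n=-P(1)\sum_{n\leq N}\{\alpha\gamma^n\}+O(1)$ are unbounded. So there is $\delta\geq1$ with $|r_n|=\delta$ for infinitely many $n$.

In the Pisot case, each such $n$ gives two subsets of $\{a_n,\ldots,a_{n+\deg P}\}$ whose sums differ by $\delta$. Using $k$ disjoint blocks of indices gives a progression with $k+1$ terms.

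In the other case, Proposition \ref{rigid} gives $\Delta(\delta)\leq\sum_i|P_i|\Delta(a_{n+i})\to0$ along these $n$. Hence $\Delta(\delta)=0$, and $X\cap(X-\delta)\cap\cdots\cap(X-k\delta)$ has density $d>0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Suppose first that $\gamma=2$. Then (1) implies (2), and the result follows from Theorem \ref{main}. Now let $\gamma<2$, and put $a_n=\lfloor\alpha\gamma^n\rfloor$ and $b_n=\lfloor\beta\gamma^n\rfloor$.

Condition (1) is clearly necessary. We have
$$\|\gamma a_n\|\leq|\gamma a_n-a_{n+1}|\leq\gamma\{\alpha\gamma^n\}+\{\alpha\gamma^{n+1}\},$$
and similarly for $b_n$. So if (2) fails, then \eqref{erdos} fails for $\theta=\gamma$. Hence (2) is necessary too.

Conversely, assume (1) and (2). By symmetry we may assume that $\sum_n\{\alpha\gamma^n\}=\infty$. Let $\delta$ be given by Proposition \ref{progressions}. Delete any finite subset of $A_\gamma(\alpha,\beta)$. From what remains, choose $W$ as in Lemma \ref{residues} for the modulus $\delta$. Since $\alpha/\beta\notin\gamma^{\Z}$, for large $n_0$ the sets $W$, $\{a_n:n\geq n_0\}$ and $\{b_n:n\geq n_0\}$ are pairwise disjoint and avoid the deleted elements.

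The set $\FS(W)+\FS(\{a_n:n\geq n_0\})$ contains arbitrarily long intervals. By Lemma \ref{gaps}, the set $\FS(\{b_n:n\geq n_0\})$ has bounded gaps. The sum of these two sets therefore contains every large integer.
\end{proof}

\section{Proof of Theorem \ref{three}}
The example imitates the unique expansions that exist above the generalised golden ratio of \cite{BakG}. Let $Q=2^{10}$. Put $U_i=Q^i$ for even $i$ and $U_i=Q^i+1$ for odd $i$. Let $A=\bigcup_{i\geq2}B_i$, where
$$B_i=\{U_i-cU_{i-1}:1\leq c\leq3\}\cup\{2^rU_i+cU_{i-1}:0\leq r\leq8,\ 1\leq c\leq3\}.$$
The set $B_i$ has three elements in $(2^k,2^{k+1}]$ for each $k$ with $10i-1\leq k\leq10i+8$. So $A$ has exactly three elements in every such interval with $k\geq19$.

Suppose that $\sum_{a\in A}\|\theta a\|<\infty$. Since $U_{i-1}$ is a difference of two elements of $B_i$, we have $\|\theta U_i\|\to0$. But $U_{i+1}-QU_i=1$ for even $i$, so $\theta\in\Z$. Thus $A$ satisfies \eqref{erdos}.

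Each subset sum of $B_i$ has the form $mU_i+m'U_{i-1}$ with $0\leq m\leq1536$ and $-6\leq m'\leq54$. Hence each subset sum of $B_2\cup\cdots\cup B_k$ has the form $\sum_{i=1}^kc_iU_i$ with integers $c_i$ satisfying $|c_i-792|\leq798$. Since $U_l\leq1.001\,Q^l$, we also have
\begin{equation}\label{tail}
798\sum_{1\leq l<i}U_l<0.8\,Q^i\quad\text{for all }i\geq1.
\end{equation}
Consider $N_k=1+792\sum_{i=1}^kU_i$. By \eqref{tail}, it is smaller than every element of $B_i$ for $i>k$. So if $N_k\in\FS(A)$, then
$$\sum_{i=1}^k(c_i-792)U_i=1$$
for some $c_i$ as above. Let $i$ be the largest index with $c_i\neq792$. By \eqref{tail}, the left hand side has absolute value at least $0.2\,Q^i>1$. This contradiction shows that no $N_k$ lies in $\FS(A)$. Thus $M_2^*\geq4$, and Theorem \ref{known}(3) gives $M_2^*\leq5$. \qed

\section{Applications to a single progression}
Graham \cite{Gra71} also asked for which $t>0$ and $\gamma>1$ the set $A_\gamma(t):=\{\lfloor t\gamma^n\rfloor:n\geq0\}\setminus\{0\}$ is complete. This is Problem 349 in \cite{Bloom}. Fan's bounded ratio criterion \cite[Theorem 1.2]{Fan} characterises strong completeness for $\gamma\leq2^{1/3}$. Since $A_\gamma(t)=A_{\gamma^2}(t,t\gamma)$, Theorem \ref{algebraic} extends this range for algebraic bases.

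\begin{corollary}
Let $\gamma\in(1,\sqrt2\,]$ be algebraic. Then $A_\gamma(t)$ is strongly complete if and only if no prime divides all but finitely many of its elements and $\sum_n\{t\gamma^n\}=\infty$. In particular, $A_{\sqrt2}(t)$ is strongly complete for every $t>0$.
\end{corollary}

For larger bases we can still represent almost every integer.

\begin{corollary}
Let $\gamma\in(1,2)$ be algebraic and not a Pisot number. Then $\FS(A_\gamma(t))$ has density one if no prime divides all but finitely many elements of $A_\gamma(t)$.
\end{corollary}
\begin{proof}
By Pisot's theorem, Proposition \ref{progressions} applies with $\alpha=t$. Take $\delta$ from that proposition, and take $W$ from Lemma \ref{residues} for the modulus $\delta$. Let $X$ be the set of subset sums of a far tail of $A_\gamma(t)$ that avoids $W$. Choose $L$ larger than the sum of $W$ and larger than every gap of $X$.

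Since $\Delta(\delta)=0$, for all $N$ outside a set of density zero the indicator function of $X$ has period $\delta$ on $[N-L,N]$. For such an $N$, choose $x\in X\cap[N-L,N]$ and $w\in\FS(W)$ with $w\equiv N-x\pmod\delta$. Then $N-w\in X$.
\end{proof}

\end{document}
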